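\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Lagrange Interpolation and Gustafson's Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one short proof of Gustafson's two multidimensional Mellin--Barnes integrals and of the third integral
that Derkachov and Manashov found in spin chain models. Its only algebraic input is Lagrange's interpolation
formula. No series is summed and no residue is calculated.
\end{abstract}

\section{Introduction}

Barnes' first lemma and the de Branges--Wilson integral were extended to any number $N\geq1$ of variables by
Gustafson~\cite[Theorems 5.1 and 9.3]{G94}. With the notation
\[
\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b),\qquad \Delta(z)=\prod_{k\neq j}\Gamma(z_k-z_j),\qquad
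\int Dz=\prod_{j=1}^N\int_{-i\infty}^{i\infty}\frac{dz_j}{2\pi i},
\]
his formulas read
\begin{equation}\label{I}
\int Dz\,\frac{\prod_{j=1}^N\prod_{k=1}^{N+1}\Gamma(\alpha_k-z_j)\Gamma(\beta_k+z_j)}{\Delta(z)}
=\frac{N!\prod_{k,j=1}^{N+1}\Gamma(\alpha_k+\beta_j)}{\Gamma\big(\sum_{k=1}^{N+1}(\alpha_k+\beta_k)\big)}
\end{equation}
and
\begin{equation}\label{II}
\int Dz\,\frac{\prod_{j=1}^N\prod_{k=1}^{2N+2}\Gamma(\alpha_k\pm z_j)}
{\Delta(z)\prod_{j}\Gamma(\pm2z_j)\prod_{k<j}\Gamma(\pm(z_k+z_j))}
=\frac{2^NN!\prod_{1\leq k<j\leq 2N+2}\Gamma(\alpha_k+\alpha_j)}{\Gamma\big(\sum_{k=1}^{2N+2}\alpha_k\big)}.
\end{equation}
Derkachov and Manashov~\cite{DM17} recovered both from the representation of separated variables for
$\mathrm{SL}(2,\mathbb R)$ spin chains, and discovered a third identity,
\begin{equation}\label{III}
\int Dz\,\frac{\prod_{j=1}^N\prod_{k=1}^{N+1}\Gamma(\alpha_k-z_j)\prod_{j,m=1}^N\Gamma(z_j\pm\beta_m)}
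{\Delta(z)\prod_{k<j}\Gamma(z_k+z_j)}
=\frac{N!\prod_{k=1}^{N+1}\prod_{m=1}^N\Gamma(\alpha_k\pm\beta_m)}{\prod_{1\leq k<j\leq N+1}\Gamma(\alpha_k+\alpha_j)}.
\end{equation}
We prove all three together, without restrictions on the parameters.

\medskip
\noindent\textbf{Theorem.} \emph{Eqs.~\eqref{I}--\eqref{III} hold for all complex parameters for which the poles
$z_j=\alpha_k+n$, $n=0,1,\ldots$, can be separated from the other poles of the integrand. Each contour leaves the
former on its right and the latter on its left, and is vertical outside a bounded set.}
\medskip

The earlier derivations rest on substantial results. Gustafson obtained~\eqref{I} by summing residues with Milne's
$U(n)$ Gauss theorem~\cite{Milne} and then applying a trigonometric identity. For integrals of type~\eqref{II} this
method calls for a multilateral summation theorem. See~\cite{DM20,M21} for recent versions of these calculations.
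The spin chain derivation assumes that the eigenfunctions are complete, and the later proof of
completeness~\cite{DKM} takes Gustafson's integrals as an input. One can also start from the elliptic beta
integrals~\cite{Rains10,S07,SW}, but the descent to Euler's gamma function requires further limits and uniform
estimates, cf.~\cite{Rains09,Ch}. We know of no published proof of~\eqref{III} that avoids spin chains.

Our proof has three steps. The ratio of the two sides is periodic in $\alpha_1$ by Lagrange's formula. It grows at
most polynomially, so it does not depend on $\alpha_1$. Its value is read off in a limit where the integrand
becomes a sum of delta functions.

The closest earlier work is that of Spiridonov~\cite{S07} and Spiridonov and Warnaar~\cite{SW} on the elliptic
integrals, which follows Wilf and Zeilberger~\cite{WZ}. From it we take the plan of combining a telescoping identity
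with a pinching of the contour, as well as the general shape of the telescoping terms. Recurrences from Lagrange's
formula go back at least to Good~\cite{Good}, and the second step is the argument behind Wielandt's
characterization of the gamma function~\cite{Remmert}. Delta sequences made of gamma functions are familiar from
the theory of separated variables, see e.g.~\cite{DKM}. Our contribution is to carry out this plan directly for
\eqref{I}--\eqref{III}. At this level the theta function identities give way to polynomial interpolation, the
second elliptic base to a count of gamma functions, and the multidimensional residue calculus to the Poisson kernel.

Section~\ref{sect:basic} deals with convergence. The three steps occupy
Sections~\ref{sect:diff}--\ref{sect:norm}. Section~\ref{sect:relation}, which is not needed for the theorem,
shows how \eqref{III} is related to~\eqref{I}, and Section~\ref{sect:summary} is a summary.

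\section{Mellin--Barnes integrands}\label{sect:basic}

We refer to \eqref{I}, \eqref{II}, \eqref{III} as cases I, II, III. In each case $\Phi$ denotes the integrand,
$J$ the integral and $R$ the right-hand side. We put $y_j=\im z_j$ and $\|y\|=\sum_j|y_j|$.

The sign $\lesssim$ will denote a bound on the absolute value up to a factor of polynomial growth in the imaginary
parts. For bounded $x$ Stirling's formula gives
\[
\Gamma(x+iy)\lesssim e^{-\pi|y|/2},\qquad 1/\Gamma(x+iy)\lesssim e^{\pi|y|/2},
\]
the first bound holding at a fixed distance from the poles. Let us count the gamma functions that contain a given
$z_j$, those with argument $\pm2z_j$ being counted twice. In the three cases the numerator has $2N+2$, $4N+4$,
$3N+1$ of them, and the denominator has $2N-2$, $4N$, $3N-3$. The excess is always four. Since
$|y_k\pm y_j|\leq|y_k|+|y_j|$, we get
\begin{equation}\label{decay}
\Phi\lesssim e^{-2\pi\|y\|}
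\end{equation}
for bounded $\re z_j$ away from the poles, locally uniformly in the parameters.

The parameters allowed in the theorem form the complement of a locally finite union of complex hyperplanes, which
is a connected open set. Contours that are suitable at one point are suitable at all nearby points, so $J$ is
holomorphic on this set by~\eqref{decay}, and so is $R$. It is therefore enough to prove $J=R$ in the open region
\begin{equation}\label{region}
\text{I: }\ \re(\alpha_k+\beta_m)>0,\qquad \text{II: }\ \re\alpha_k>0,\qquad
\text{III: }\ \re(\alpha_k\pm\beta_m)>0\qquad\text{for all }k,m.
\end{equation}
There we take every contour to be a straight line $\re z_j=c$, with $c=0$ in case II. All gamma functions in $R$
then have arguments with positive real part, so the ratio $\rho=J/R$ is holomorphic.

\section{Difference equations}\label{sect:diff}

In this section we show that $\rho$ has period one in $\alpha\equiv\alpha_1$. Put
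\[
a(t)=\prod_k(t-\alpha_k),\quad P_\pm=\prod_{j=1}^N(\alpha\pm z_j),\quad
\ell_j(t)=\prod_{k\neq j}\frac{t-z_k}{z_j-z_k},\quad L_j=\prod_{k\neq j}\frac{\alpha^2-z_k^2}{z_j^2-z_k^2}.
\]
The shift $\alpha\to\alpha+1$ multiplies $\Phi$ by $P_-$ in cases I and III, and by $P_+P_-$ in case II. For a
polynomial $p(t)=p_Nt^N+\cdots+p_0$, Lagrange's formula with the nodes $z_j$ or $z_j^2$ states that
\begin{equation}\label{Lagrange}
\sum_{j=1}^Np(z_j)\,\ell_j(t)=p(t)-p_N\prod_{j=1}^N(t-z_j),\qquad
\sum_{j=1}^Np(z_j^2)\,L_j=p(\alpha^2)-p_NP_+P_-.
\end{equation}

Let $T_j$ be the shift $z_j\to z_j+1$. We define functions $G_j$ by the first column of the following table, and
the second column gives their shifts:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.9}
\begin{array}{l|l|l}
 & G_j & T_jG_j\\ \hline
\text{I} & a(z_j)\,\ell_j(\alpha)\,\Phi & \ell_j(\alpha)\,\Phi\,\prod_m(z_j+\beta_m)\\
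\text{II} & \dfrac{a(z_j)}{2z_j}\,L_j\,\Phi & \dfrac{a(-z_j)}{2z_j}\,L_j\,\Phi\\
\text{III} & a(z_j)\,\ell_j(\alpha)\,\Phi\,\prod_{k\neq j}(\alpha+z_k) & L_j\,\Phi\,\prod_m(z_j^2-\beta_m^2)
\end{array}
\end{equation}
The second column follows from $\Gamma(w+1)=w\Gamma(w)$ and the two relations
\begin{equation}\label{rules}
a(z_j)\prod_k\Gamma(\alpha_k-z_j)=(-1)^{\deg a}\prod_k\Gamma(\alpha_k+1-z_j),\qquad
\frac1{w\,\Gamma(\pm w)}=-\frac{\sin\pi w}{\pi}.
\end{equation}
The last one is applied to $w=z_j-z_k$, and in case II also to $w=z_j+z_k$ and $w=2z_j$. In cases I and III the
shift of the sines gives the sign $(-1)^{N-1}$, which cancels $(-1)^{\deg a}$. In case II both signs are $+1$.

Eq.~\eqref{rules} also shows that $G_j$ has no poles in the strip $c\leq\re z_j\leq c+1$. It decays there as
in~\eqref{decay}, so Cauchy's theorem gives
\begin{equation}\label{Stokes}
\int Dz\,\sum_{j=1}^N(T_jG_j-G_j)=0.
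\end{equation}
It remains to evaluate the sum by~\eqref{Lagrange}.

\subsection{First Gustafson integral}
The polynomial $\prod_m(t+\beta_m)-a(t)$ has degree at most $N$, and its coefficient of $t^N$ is
$S=\sum_k(\alpha_k+\beta_k)$. Since $a(\alpha)=0$,
\[
\sum_j(T_jG_j-G_j)=\Big(\prod_m(\alpha+\beta_m)-SP_-\Big)\Phi .
\]
Hence $S\,J(\alpha+1)=J(\alpha)\prod_m(\alpha+\beta_m)$.

\subsection{Second Gustafson integral}
The function $(a(-t)-a(t))/(2t)$ is a polynomial in $t^2$ of degree at most $N$, and its coefficient of $t^{2N}$ is
$S=\sum_k\alpha_k$. Therefore
\[
\sum_j(T_jG_j-G_j)=\Big(\prod_{k>1}(\alpha+\alpha_k)-SP_+P_-\Big)\Phi .
\]
Hence $S\,J(\alpha+1)=J(\alpha)\prod_{k>1}(\alpha+\alpha_k)$.

\subsection{Derkachov--Manashov integral}
Here both sets of nodes are used. Since $(z_j-\alpha)\prod_{k\neq j}(\alpha-z_k)=-P_-$, we can write
$G_j=q(z_j)\,\ell_j(-\alpha)\,P_-\Phi$, where $q(t)=\prod_{k>1}(\alpha_k-t)$ has degree $N$. Thus
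\[
\sum_jG_j=\Big(\prod_{k>1}(\alpha+\alpha_k)-P_+\Big)P_-\Phi,\qquad
\sum_jT_jG_j=\Big(\prod_m(\alpha^2-\beta_m^2)-P_+P_-\Big)\Phi .
\]
The terms with $P_+P_-$ cancel in~\eqref{Stokes}, and we obtain
\[
J(\alpha+1)\prod_{k>1}(\alpha+\alpha_k)=J(\alpha)\prod_m(\alpha^2-\beta_m^2).
\]

\medskip
In each of the three cases $R$ satisfies the same equation as $J$. Thus $\rho(\alpha+1)=\rho(\alpha)$.

\section{Periodic factor}\label{sect:periodic}

Fix the other parameters and the contour, and let $\alpha=\sigma+i\tau$ with $c+1\leq\sigma\leq c+2$. Let $K$ be
the product of those gamma functions in $\Phi$ that contain $\alpha$. Their number is $r=N$ in cases I and III and
$r=2N$ in case II. We bound $\Phi/K$ by the count of Section~\ref{sect:basic}. For $K$ we use
$|\tau-y_j|\geq|\tau|-|y_j|$, or in case II $|\tau-y_j|+|\tau+y_j|\geq2|\tau|$. This gives
\begin{align*}
\text{I, III:}&\quad \Phi/K\lesssim e^{-3\pi\|y\|/2}, & K&\lesssim e^{-\pi r|\tau|/2+\pi\|y\|/2},\\
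\text{II:}&\quad \Phi/K\lesssim e^{-\pi\|y\|}, & K&\lesssim e^{-\pi r|\tau|/2}.
\end{align*}
In all cases $J\lesssim e^{-\pi r|\tau|/2}$.

In $R$ the parameter $\alpha$ enters $N+1$, $2N+1$, $2N$ gamma functions of the numerator and $1$, $1$, $N$ of the
denominator. The excess is again $r$, so $1/R\lesssim e^{\pi r|\tau|/2}$. Hence $\rho$ grows at most polynomially
in $\tau$.

By periodicity $\rho$ is a holomorphic function of $\zeta=e^{2\pi i\alpha}\in\mathbb C\setminus\{0\}$. At $0$ and
$\infty$ it grows at most like a power of $\log|\zeta|$. Both singularities are therefore removable, and $\rho$
does not depend on $\alpha_1$. By symmetry it depends on none of the $\alpha_k$. So $\rho$ is a constant in case II.
In cases I and III it is a function of $\beta$ alone, and this function is entire because every $\beta$ occurs in
the region~\eqref{region}.

\section{Normalization}\label{sect:norm}

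We now let poles approach the contour from both sides. Take $c=0$ in cases I and II, and $c=1$ in case III. Fix
points $u_k=c+ix_k$ with $0<x_1<\cdots<x_N$, and numbers $\gamma,\gamma'$ with real parts greater than one. For
$0<\epsilon\leq1/2$ and $k=1,\ldots,N$ put $\alpha_k=u_k+\epsilon$ and
\begin{align*}
\text{I:}&\quad \beta_k=\epsilon-u_k, && \alpha_{N+1}=\gamma,\quad \beta_{N+1}=\gamma',\\
\text{II:}&\quad \alpha_{N+k}=\epsilon-u_k, && \alpha_{2N+1}=\gamma,\quad \alpha_{2N+2}=\gamma',\\
\text{III:}&\quad \beta_k=u_k-\epsilon, && \alpha_{N+1}=\gamma.
\end{align*}
The line $\re z=c$ separates the poles. We claim that
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\rho=1.
\end{equation}

Let $U$ be the set of the points $u_k$, or of the points $\pm u_k$ in case II. The only factors of $\Phi$ that
become singular on the contour are
\[
\Gamma\big(\epsilon\pm(z_j-v)\big)=\frac{\Gamma\big(1+\epsilon\pm(z_j-v)\big)}{\epsilon^2+|z_j-v|^2},\qquad v\in U.
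\]
Accordingly we write
\[
\Phi(z)=H_\epsilon(z)\prod_{j=1}^Nf_\epsilon(z_j),\qquad f_\epsilon(t)=\prod_{v\in U}\frac1{\epsilon^2+|t-v|^2}.
\]
On the contour $H_\epsilon(z)$ is jointly continuous in $z$ and $\epsilon\in[0,1/2]$. It obeys the
bound~\eqref{decay} uniformly in $\epsilon$, so $H_\epsilon\to H_0$ uniformly. The Poisson kernel
$\epsilon/(\pi(\epsilon^2+y^2))$ tends to $\delta(y)$. Hence the positive measures
$2\epsilon f_\epsilon(t)\,dt/(2\pi i)$ have bounded mass and converge weakly to the measure that gives the mass
$\lim\epsilon^2f_\epsilon(v)$ to each point $v\in U$. Taking the product of $N$ such measures we get
\[
\lim_{\epsilon\to0}\,(2\epsilon)^NJ=\sum_{z\in U^N}\lim_{\epsilon\to0}\epsilon^{2N}\Phi(z).
\]
Because of its denominator, $\Phi$ vanishes if $z_k=z_j$ for some $k\neq j$, and in case II also if $z_k=-z_j$.
The remaining points of $U^N$ are the permutations of $u=(u_1,\ldots,u_N)$, or its signed permutations in case II.
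Their number is $W=N!$ or $W=2^NN!$, and $\Phi$ takes the same value at all of them. Thus
\[
\lim_{\epsilon\to0}\,(2\epsilon)^NJ=W\lim_{\epsilon\to0}\epsilon^{2N}\Phi(u).
\]

The singular factor of $\Phi(u)$ is $\Gamma(\epsilon)^{2N}\sim\epsilon^{-2N}$, and that of $R$ is
$\Gamma(2\epsilon)^N\sim(2\epsilon)^{-N}$. In all other factors we can put $\epsilon=0$. Then
$\epsilon^{2N}\Phi(u)$ and $(2\epsilon)^NR/W$ have the same nonzero limit, namely
\begin{align*}
\text{I:}&\quad \Delta(u)\prod_j\Gamma(\gamma-u_j)\Gamma(\gamma'+u_j),\\
\text{II:}&\quad \Delta(u)\prod_{k<j}\Gamma(\pm(u_k+u_j))\prod_j\Gamma(\gamma\pm u_j)\Gamma(\gamma'\pm u_j),\\
\text{III:}&\quad \Delta(u)\prod_{k\leq j}\Gamma(u_k+u_j)\prod_j\Gamma(\gamma-u_j).
\end{align*}
Indeed, apart from the factors with $\gamma$ and $\gamma'$, the numerator of $\Phi(u)$ gives $\Delta(u)^2$,
multiplied by $\prod_{k,j}\Gamma(\pm(u_k+u_j))$ in case II and by $\prod_{k,j}\Gamma(u_k+u_j)$ in case III.
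Division by the denominator of $\Phi(u)$ leaves the products shown. In $R$ the denominator cancels the factor
$\Gamma(\gamma+\gamma')$ in cases I and II, and the factor $\prod_{k<j}\Gamma(u_k+u_j)\prod_j\Gamma(\gamma+u_j)$ in
case III, again leaving the products shown. This proves~\eqref{limit}.

In case II the constant $\rho$ is therefore equal to one. In the other two cases the entire function $\rho(\beta)$
equals one at $(-ix_1,\ldots,-ix_N,\gamma')$ and at $(1+ix_1,\ldots,1+ix_N)$, respectively. Here $x$ runs over an
open subset of $\mathbb R^N$ and $\gamma'$ over a half-plane, so $\rho\equiv1$. The theorem is proved.
\hfill$\square$

\section{Relation between the first and third integrals}\label{sect:relation}

The authors of~\cite{DM17} remark that they could not deduce \eqref{III} from Gustafson's integrals. We show here
that, once \eqref{I} is granted, one change in the order of integration can replace Sections~\ref{sect:diff}
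and~\ref{sect:periodic} in case III. The argument is in the spirit of the double integrals of
Gustafson~\cite{G90} and Anderson~\cite{Anderson}.

For sets of variables of any length put
\[
\varphi(z|\beta)=\frac{\prod_{j,m}\Gamma(z_j\pm\beta_m)}{\prod_{k<j}\Gamma(z_k+z_j)},\qquad
d\mu_N(z)=\frac{Dz}{N!\,\Delta(z)}.
\]
Then \eqref{III} says that $\int d\mu_N(z)\,\varphi(z|\beta)\prod_{k,j}\Gamma(\alpha_k-z_j)=\varphi(\alpha|\beta)$,
which is trivial for $N=0$. Assume it for $N-1$ and let $\beta'=(\beta_1,\ldots,\beta_{N-1})$. With
$\max_m|\re\beta_m|<\re w_l<c$ we have
\[
\varphi(z|\beta)=\prod_j\Gamma(z_j\pm\beta_N)\int d\mu_{N-1}(w)\,\varphi(w|\beta')\prod_{j,l}\Gamma(z_j-w_l).
\]
Insert this into $J$. The integral over $z$ is \eqref{I} with the $N+1$ numbers
$-w_1,\ldots,-w_{N-1},\beta_N,-\beta_N$ as the second set of parameters. Hence
\[
J=N!\prod_k\Gamma(\alpha_k\pm\beta_N)\int d\mu_{N-1}(w)\,\varphi(w|\beta')\,
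\frac{\prod_{k,l}\Gamma(\alpha_k-w_l)}{\Gamma\big(\sum_k\alpha_k-\sum_lw_l\big)}.
\]
So $\rho$ does not depend on $\beta_N$, nor by symmetry on any $\beta_m$. It is holomorphic for $\re\alpha_k>0$,
and by~\eqref{limit} it equals one at all points $(u_1,\ldots,u_N,\gamma)$. Therefore $\rho\equiv1$.

To justify the change of order, put $\eta_l=\im w_l$ and note that
\[
\sum_{k<j}|y_k-y_j|+\sum_{l<m}|\eta_l-\eta_m|\leq\sum_{j,l}|y_j-\eta_l|.
\]
Indeed, if $p$ of the $y_j$ and $q$ of the $\eta_l$ lie below a point $t$, then $t$ separates
$(p-q)(p-q-1)\geq0$ more pairs on the right than on the left, and we integrate over $t$. Thus the decay of
$\prod\Gamma(z_j-w_l)$ absorbs half of the exponent in the growth of $1/(\Delta(z)\Delta(w))$. The count of
Section~\ref{sect:basic} then leaves an excess of $(N+3)-(N-1)=4$ for each $z_j$ and of $2(N-1)-2(N-2)=2$ for each
$w_l$, so the double integral converges absolutely.

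\section{Summary}\label{sect:summary}

The three integrals have a common explanation. Their difference equations are Lagrange's formula, with the nodes
$z_j$ for~\eqref{I}, the nodes $z_j^2$ for~\eqref{II}, and both sets of nodes for~\eqref{III}. Stirling's formula
rules out a periodic factor, and the Poisson kernel fixes the normalization. No other hypergeometric evaluation
enters, so Barnes' first lemma and the de Branges--Wilson integral are proved along the way as the case $N=1$.
We have not considered the additional integrals listed in Section~6 of~\cite{DM17}.

\end{document}
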